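\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cptwo}{\mathbb{C}P^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\hgt}{ht}
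\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Knot groups of surfaces]{The knot groups of surfaces in a simply connected $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each closed simply connected smooth $4$-manifold $X$ and each class $\alpha\in H_2(X)$, we give a necessary and sufficient algebraic condition for a group to be the fundamental group of the complement of a surface representing $\alpha$. The case $X=S^4$ is a theorem of Simon. We deduce that two such manifolds have the same knot groups if and only if they are homeomorphic. We also answer a question of Hughes and Ruberman for all but finitely many non-abelian finite simple groups. The main proof combines a Pontryagin--Thom construction with the Wirtinger presentation of a tangle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

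The \emph{knot group} of a surface $\Sigma$ in a $4$-manifold $X$ is $\pi_1(X-\Sigma)$. If $X$ is simply connected and may be chosen freely, the knot groups are exactly the finitely presented groups with a single normal generator; see \cite[\S2]{GGS}, and \cite{KR} for a symplectic version. Simon \cite{Simon} determined the knot groups in the fixed manifold $S^4$. In the formulation of \cite[Theorem~2.2]{GGS}, they are the finitely presented groups $G$ with $H_1(G)\cong\Z$ that have a normal generator $\mu$ satisfying $H_2(G)=\mu\wedge C$. Here $C$ is the centraliser of $\mu$, and $\mu\wedge C$ consists of the classes $\mu\wedge c$ of the tori defined by the commuting pairs $(\mu,c)$.

New restrictions appear when $\Sigma$ is homologically essential. Kronheimer and Mrowka \cite[Proposition~5.7]{KM} observed that a non-zero square-free self-intersection rules out non-trivial representations in $\SO(3)$, and Kronheimer asked whether it forces the knot group to be trivial \cite[Problem~4.109]{Kirby}. Hughes and Ruberman \cite{HR} showed that it does not, by realising Thompson's group $V$ and several finite simple groups. Their ambient manifold is built by surgery to fit the group. This leaves the problem of deciding which groups occur in a manifold given in advance, such as $\cptwo$ or the K3 surface.

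In this paper we solve that problem for every simply connected $X$ and every homology class. A \emph{marked group} $(G,\mu)$ is a finitely presented group with a chosen element. It \emph{occurs in} $(X,\alpha)$ if there are a surface $\Sigma\subset X$ with $[\Sigma]=\alpha$ and an isomorphism $\pi_1(X-\Sigma)\to G$ taking a meridian to $\mu$.

Suppose that $\mu$ normally generates $G$, so that $H_1(G)\cong\Z/d$ for some $d\geq0$. In Section~\ref{sec.space} we define, from $(G,\mu)$ alone, a finitely generated abelian group $A=A(G,\mu)$ lying in an exact sequence
\begin{equation}\label{eq.A}
0\longrightarrow H_2(G)/(\mu\wedge C)\longrightarrow A\overset{u}{\longrightarrow} d\Z\longrightarrow0,
\end{equation}
and a subgroup $\Lambda(G,\mu)$ of $\Gamma(A)$, where $\Gamma$ is Whitehead's quadratic functor. The intersection form of $X$ is an element $q_X\in\Gamma(H_2(X))$.

\begin{thmx}\label{thmx.main}
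Let $X$ be a simply connected $4$-manifold and let $\alpha\in H_2(X)$. A marked group $(G,\mu)$ occurs in $(X,\alpha)$ if and only if $\mu$ normally generates $G$ and there is a surjective homomorphism $h\colon H_2(X)\to A(G,\mu)$ such that
\[
u(h(x))=\alpha\cdot x\ \text{ for all }x\in H_2(X),\qquad\text{and}\qquad\Gamma(h)(q_X)\in\Lambda(G,\mu).
\]
\end{thmx}

For $X=S^4$ the condition on $h$ says that $A=0$, which is Simon's theorem. In many other cases it reduces to a divisibility. Consider the oriented circle bundles $Y$ over surfaces which admit a homomorphism $\varphi\colon\pi_1(Y)\to G$ taking the fibre to $\mu$, with $\varphi_*[Y]=0$ in $H_3(G)$. This is the hypothesis used in \cite[Lemma~2.2]{HR}. The Euler numbers of these bundles form a subgroup of $\Z$, whose non-negative generator we call the \emph{level} $\lev(G,\mu)$.

\begin{corx}\label{corx.level}
Suppose that $\mu$ normally generates $G$ and that $H_1(G)\cong\Z/d$.
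\begin{enumerate}[(i)]
\item If $H_2(G)=\mu\wedge C$ and $X$ is simply connected, then $(G,\mu)$ occurs in $(X,\alpha)$ if and only if $\alpha$ has multiplicity $d$ and $\lev(G,\mu)$ divides $\alpha\cdot\alpha$.
\item For $k\geq1$, the marked group $(G,\mu)$ is the group of a surface of degree $k$ in $\cptwo$ if and only if $d=k$, $H_2(G)=\mu\wedge C$, and $\lev(G,\mu)$ divides $k^2$.
\end{enumerate}
\end{corx}

In general, however, the whole intersection form matters. Jaco and Myers \cite{JM} proved that a closed orientable $3$-manifold is determined by the groups of the knots in it. Our second theorem is an analogue in dimension four. Write $\cK(X)$ for the set of isomorphism classes of knot groups of surfaces in $X$, with no meridian or homology class recorded.

\begin{thmx}\label{thmx.rigid}
Let $X$ and $X'$ be simply connected $4$-manifolds. Then $\cK(X)\subseteq\cK(X')$ if and only if some map $X'\to X$ is surjective on $H_2$. Moreover, $\cK(X)=\cK(X')$ if and only if $X$ and $X'$ are homeomorphic.
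\end{thmx}

Say that a group is \emph{realised with} $(g,n)$, where $g\geq1$, if it is the knot group of a surface of genus $g$ and self-intersection $n$ in some simply connected $4$-manifold. Hughes and Ruberman asked for which pairs this holds for a given finite simple group \cite[Question~4.4]{HR}.

\begin{thmx}\label{thmx.simple}
All but finitely many non-abelian finite simple groups $G$ satisfy the following.
\begin{enumerate}[(i)]
\item If $G$ is not of the form $\PSL_2(q)$, then $G$ is realised with every $(g,n)$. Its universal central extension is a knot group in every primitive class of every simply connected $4$-manifold.
\item If $G=\PSL_2(q)$, with $q$ a power of the prime $p$, then $G$ is realised with $(g,n)$ if and only if $p\mid n$, or $\ell^2\mid n$ for some prime $\ell$ dividing $q^2-1$.
\end{enumerate}
\end{thmx}

This uses the classification of finite simple groups. We do not determine the finite set of exceptions.

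\begin{remark}\label{rem.conventions}
We record our conventions, and two points about the scope of Theorem~\ref{thmx.main}.
\begin{enumerate}[(i)]
\item Ambient $4$-manifolds and surfaces are closed, oriented and smooth, and are connected unless we say otherwise. Homology has integer coefficients unless others are named. The \emph{multiplicity} of $\alpha$ is the non-negative generator of $\alpha\cdot H_2(X)\leq\Z$.
\item A \emph{meridian} of a co-oriented submanifold of codimension two is the class of a loop which follows a path to a small normal circle, goes once round it positively, and returns along the same path. The meridians of one component form a conjugacy class.
\item Theorem~\ref{thmx.main} does not prescribe the genus. By adding trivial handles, a marked group that occurs does so in every sufficiently large genus.
\item Locally flat surfaces have normal bundles \cite[\S9.3]{FQ}, so our proof of necessity applies to them. Hence locally flat and smooth surfaces in a given class have the same knot groups.
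\end{enumerate}
\end{remark}

\section{From marked groups to classifying spaces}\label{sec.space}

Fix a marked group $(G,\mu)$, and let $C$ be the centraliser of $\mu$. The one-dimensional Lie group
\[
L=(C\times\R)/\langle(\mu,-1)\rangle
\]
contains $C$ as a discrete normal subgroup with quotient $\R/\Z$. Let $\cB=BL$, taken to be a CW complex, and let $\cS=EL/C$. Then $\cS\to\cB$ is a principal circle bundle, $\cS$ is a $K(C,1)$, and the fibre represents $\mu$. Let $\cD$ be the associated disc bundle, with zero section $\cB$ and Euler class $e$. Using a mapping cylinder, choose a model of $BG$ containing $\cS$, so that the inclusion induces $C\leq G$. Define
\[
K=K(G,\mu)=BG\cup_{\cS}\cD,
\]
and let $u\in H^2(K)$ be the image of the Thom class of $\cD$. By van Kampen's theorem, $\pi_1(K)=G/\ncl{\mu}$.

Spaces of this kind go back to Brand's classifying spaces for branched covers \cite{Brand}. A version with trivial normal bundle is due to Ellenberg, Venkatesh and Westerland; see the account in \cite{Samperton}. Kjuchukova and Orr \cite{KO} use $BG$ with a single $2$-cell attached to decide when a quotient of a classical knot group extends over a surface exterior in the $4$-ball. Those works concern homomorphisms from the group of a complement to $G$. What we add, in Section~\ref{sec.realise}, is a criterion for obtaining an isomorphism.

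\begin{lemma}\label{lem.bundle}
Let $Y\to\Sigma$ be a principal circle bundle over a surface. Every homomorphism $\varphi\colon\pi_1(Y)\to G$ taking the fibre to $\mu$ is induced by a bundle map $Y\to\cS$.
\end{lemma}

\begin{proof}
The fibre is central in $\pi_1(Y)$, so $\varphi$ takes values in $C$. Let $\widehat Y\to Y$ be the principal $C$-bundle with holonomy $\varphi$. The flow that rotates the fibres of $Y$ lifts to a flow on $\widehat Y$ commuting with $C$, whose time one map is the action of $\mu$. This makes $\widehat Y\to\Sigma$ a principal $L$-bundle. Take an $L$-equivariant map $\widehat Y\to EL$ and divide by $C$.
\end{proof}

We use Whitehead's exact sequence \cite{Whitehead}. For a simply connected CW complex $Z$ there is a natural exact sequence
\[
H_4(Z)\overset{b}{\longrightarrow}\Gamma(H_2(Z))\overset{i}{\longrightarrow}\pi_3(Z),
\]
and $i$ is an isomorphism if $Z$ is a wedge of $2$-spheres. If $H_2(Z)$ is free of finite rank, then $\Gamma(H_2(Z))$ is the group of symmetric bilinear forms on $H^2(Z)$, and $b(z)$ is the form $(x,y)\mapsto\langle x\cup y,z\rangle$. For a simply connected $4$-manifold $X$ we put $q_X=b[X]$.

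\begin{lemma}\label{lem.maps}
Let $X$ be a simply connected $4$-manifold and $Z$ a simply connected CW complex. A homomorphism $h\colon H_2(X)\to H_2(Z)$ is induced by a map if and only if $\Gamma(h)(q_X)\in b(H_4(Z))$.
\end{lemma}

\begin{proof}
Up to homotopy, $X$ is a wedge of $2$-spheres with a $4$-cell attached along $i(q_X)$. By the Hurewicz theorem, $h$ is induced by a map from the wedge to $Z$, unique up to homotopy. This map extends over the $4$-cell exactly when $i(\Gamma(h)(q_X))=0$. Now apply exactness.
\end{proof}

When $\mu$ normally generates $G$, the space $K$ is simply connected, and we define
\[
A(G,\mu)=H_2(K),\qquad\Lambda(G,\mu)=b(H_4(K)).
\]
We also write $u\colon A(G,\mu)\to\Z$ for evaluation of the class $u$.

The homology of $K$ is computed from that of $G$ and $\cB$. The Thom isomorphism $H_k(K,BG)\cong H_{k-2}(\cB)$ gives an exact sequence
\begin{equation}\label{eq.long}
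\cdots\to H_k(G)\to H_k(K)\to H_{k-2}(\cB)\overset{\partial}{\to}H_{k-1}(G)\to\cdots.
\end{equation}
Up to sign, $\partial$ sends the class of a closed oriented manifold mapping to $\cB$ to the class of the induced circle bundle over it.

\begin{lemma}\label{lem.homology}
If $\mu$ normally generates $G$, then \eqref{eq.A} is exact, the level is well defined, and $\langle u^2,H_4(K)\rangle=\lev(G,\mu)\,\Z$.
\end{lemma}

\begin{proof}
The map $\partial\colon H_0(\cB)=\Z\to H_1(G)$ sends $1$ to the generator $\mu$, so its kernel is $d\Z$. We have $\pi_1(\cB)=C/\langle\mu\rangle$, and $\partial$ sends the loop given by $c\in C$ to $\pm\mu\wedge c$. This proves that \eqref{eq.A} is exact.

The square of the Thom class is its product with $e$. So if $z\in H_4(K)$ has image $\bar z\in H_2(\cB)$, then $\langle u^2,z\rangle=\langle e,\bar z\rangle$. The classes $\bar z$ that arise are those with $\partial\bar z=0$. Every class in $H_2(\cB)$ is represented by a connected surface. By Lemma~\ref{lem.bundle}, the numbers $\langle e,\bar z\rangle$ are therefore exactly the Euler numbers in the definition of the level.
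\end{proof}

\section{From maps to surface complements}\label{sec.realise}

Call a map of connected spaces \emph{$2$-connected} if it is bijective on $\pi_1$ and surjective on $\pi_2$. In the next theorem $\pi_1(X)$ is arbitrary.

\begin{thm}\label{thm.realise}
A marked group $(G,\mu)$ occurs in $(X,\alpha)$ if and only if there is a $2$-connected map $f\colon X\to K(G,\mu)$ with $f^*u$ Poincar\'e dual to $\alpha$.
\end{thm}

Call a map from a compact manifold to $K$ \emph{regular} if the preimage of $\cB$ is a proper submanifold of codimension two, a tubular neighbourhood of it is sent to $\cD$ by a bundle map, and the exterior of that neighbourhood is sent to $BG$. The submanifold may be empty or disconnected. It inherits a co-orientation, it is dual to the pull-back of $u$, and its meridians are sent to conjugates of $\mu$. By Thom's transversality argument every map is homotopic to a regular one, and the homotopy can be fixed on the boundary if the map is already regular there.

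\begin{proof}[Proof of necessity]
Let $\Sigma$ realise $(G,\mu)$. Let $N$ be a tubular neighbourhood, $W$ the exterior, and $Y$ their common boundary. Identify $\pi_1(W)$ with $G$ so that the fibre of $Y$ is $\mu$. Lemma~\ref{lem.bundle} gives a bundle map $Y\to\cS$, which extends radially to $N\to\cD$. As $BG$ is aspherical, it also extends to a map $W\to BG$ inducing the identity of $G$. Together these form a regular map $f\colon X\to K$ with $f^*u$ dual to $[\Sigma]$. It induces the identity on $\pi_1(X)=G/\ncl\mu=\pi_1(K)$.

Take homology with local coefficients in $\Z[\pi_1(X)]$. The map of pairs $(X,W)\to(K,BG)$ and the Thom isomorphisms give a diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
H_2(W)\ar[r]\ar[d]&H_2(X)\ar[r]\ar[d]&H_0(\Sigma)\ar[r]\ar[d]&H_1(W)\ar[d]\\
H_2(BG)\ar[r]&H_2(K)\ar[r]&H_0(\cB)\ar[r]&H_1(BG).
\end{tikzcd}
\]
Since $W\to BG$ is $2$-connected, the first vertical map is onto and the fourth is injective. The third is onto because $\cB$ is connected. By the four lemma the second is onto, and with these coefficients it is the map $\pi_2(X)\to\pi_2(K)$.
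\end{proof}

\begin{proof}[Proof of sufficiency]
Make $f$ regular. Then $\Sigma=f^{-1}(\cB)$ is a possibly disconnected surface representing $\alpha$. Let $W$ be its exterior, put $\pi=\pi_1(W)$, and let $\rho\colon\pi\to G$ be induced by $f$. We will add spheres to make $\rho$ surjective, and then tubes to make it injective.

\medskip\noindent\textbf{Step 1: we may assume that $\Sigma$ is non-empty and $\rho$ is onto.}
The composite $\pi\to\pi_1(X)\to G/\ncl\mu$ is onto and $G$ is finitely generated. So $G$ is generated by $\rho(\pi)$ and a non-empty finite set of conjugates $g\mu g^{-1}$.

For each of these, choose a small ball $\Delta$ in the interior of $W$ and a path to it from the base point. Deform $f$ inside $W$ so that it sends $\Delta$ to the base point of $\cS$ and the path to a loop representing $g$. The exterior of an unknotted $2$-sphere in $S^4$ is $S^1\times D^3$. Hence there is a regular map from $\Delta$ into a single fibre of $\cD$, equal to $f$ on $\partial\Delta$, whose zero set is an unknotted sphere. Replace $f|_\Delta$ by this map. The fibre is convex, so the homotopy class of $f$ is unchanged. The group $\pi$ is replaced by $\pi*\Z$, and the new generator is sent to $g\mu g^{-1}$.

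\medskip\noindent\textbf{Step 2: $\ker\rho$ is normally generated by the elements $m^{-1}m'$, where $m$ and $m'$ are meridians of $\Sigma$ with $\rho(m)=\rho(m')$.}
Let $R\leq\ker\rho$ be the normal closure of these elements. By the definition of $R$, the image of the set of meridians in $\pi/R$ maps injectively to $G$. By Step~1 it maps onto the conjugacy class $\mu^G$. Let
\[
\sigma\colon\mu^G\longrightarrow\pi/R
\]
be the inverse of this bijection. A conjugate of a meridian is a meridian, so
\begin{equation}\label{eq.sigma}
w\,\sigma(a)\,w^{-1}=\sigma\bigl(\rho(w)\,a\,\rho(w)^{-1}\bigr)\qquad\text{for }w\in\pi/R,\ a\in\mu^G.
\end{equation}

Let $\gamma$ be a based loop in $W$ representing an element of $\ker\rho$. Then $f\gamma$ bounds a disc $\delta_-\colon D^2\to BG$. Since $f$ is injective on $\pi_1$, the loop $\gamma$ bounds a disc $\delta_+\colon D^2\to X$. Since $f$ is onto on $\pi_2$, we may alter $\delta_+$ by a sphere in $X$ so that the sphere $f\delta_+\cup\delta_-$ is null-homotopic in $K$. Make $\delta_+$ transverse to $\Sigma$, meeting its tubular neighbourhood in fibres.

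There is now a regular map $F\colon D^3\to K$ equal to $f\delta_+$ on the upper hemisphere and to $\delta_-$ on the lower one. The preimage $T=F^{-1}(\cB)$ is a co-oriented tangle, possibly with closed components. Its endpoints are the points of $\delta_+^{-1}(\Sigma)$, all in the upper hemisphere. Place the base point on the equator. The restriction of $F$ to the exterior of $T$ gives a homomorphism
\[
\psi\colon\pi_1(D^3-T)\to G
\]
which sends meridians into $\mu^G$.

The Wirtinger presentation of $\pi_1(D^3-T)$ has meridians $x_i$ as generators, and all its relations have the form $x_k=x_i^{\pm1}x_jx_i^{\mp1}$. By \eqref{eq.sigma}, the elements $\sigma(\psi(x_i))$ satisfy these relations. So they define a lift
\[
\bar\psi\colon\pi_1(D^3-T)\to\pi/R
\]
of $\psi$. (Such lifts are familiar from the theory of knot colourings; compare \cite{Eisermann}.) Every meridian $y$ of $T$ is conjugate to some $x_i$, so \eqref{eq.sigma} also gives $\bar\psi(y)=\sigma(\psi(y))$.

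The fundamental group of the punctured upper hemisphere is generated by meridians $y$ of the punctures. Each $y$ is a meridian of $T$, and $\delta_+(y)$ is a meridian of $\Sigma$, because both co-orientations come from $\cD$. Thus, in $\pi/R$,
\[
\delta_+(y)=\sigma(\rho(\delta_+(y)))=\sigma(\psi(y))=\bar\psi(y).
\]
It follows that $\delta_+$ and $\bar\psi$ agree in $\pi/R$ on every based loop in the punctured upper hemisphere, and in particular on the equator. The first sends the equator to $\gamma$. The second sends it to $1$, since the equator bounds the lower hemisphere in $D^3-T$. Hence $\gamma\in R$.

\medskip\noindent\textbf{Step 3: adding tubes.}
As $\pi$ is finitely generated and $G$ is finitely presented, $\ker\rho$ is the normal closure of a finite set. By Step~2 it is the normal closure of finitely many elements $m_j^{-1}m_j'$, with $m_j,m_j'$ meridians and $\rho(m_j)=\rho(m_j')$. Every component of $\Sigma$ has a meridian sent to $\mu$, since $\rho$ is onto. We may therefore enlarge the list so that any two components are joined by one of the pairs $(m_j,m_j')$.

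The paths defining $m_j$ and $m_j'$ together form an arc in $W$ with its ends on $\partial W$. By general position we may take these arcs to be embedded and disjoint. Extend them radially to $\Sigma$ and attach a tube along each, compatibly with the orientation. The result is a connected surface $\Sigma'$ homologous to $\Sigma$.

The effect on the group is the standard one \cite{Simon,Boyle}. The complement of the union of $\Sigma$ and the solid tubes has group $\pi$, because the solid tubes shrink to arcs. We obtain $X-\Sigma'$ from it by putting back a thickened cocore disc for each tube. This adds one relation, given by a loop linking that disc, and the relation is $m_j=m_j'$. Therefore $\pi_1(X-\Sigma')=\pi/\ker\rho=G$, and $\mu$ is a meridian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx.main}]
Since $X$ is simply connected, a map $f\colon X\to K$ is $2$-connected exactly when $\mu$ normally generates $G$ and $h=f_*\colon H_2(X)\to H_2(K)$ is onto. The class $f^*u$ is dual to $\alpha$ exactly when $u(h(x))=\alpha\cdot x$ for all $x$. Now combine Theorem~\ref{thm.realise} with Lemma~\ref{lem.maps}.
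\end{proof}

\begin{proof}[Proof of Corollary~\ref{corx.level}]
In (i), the map $u$ identifies $A$ with $d\Z$. The only candidate for $h$ is $x\mapsto\alpha\cdot x$, and this is a surjection to $d\Z$ exactly when $\alpha$ has multiplicity $d$. If $d=0$, the remaining conditions hold trivially. If $d>0$, then $\Gamma(A)\cong\Z$, and evaluating forms at $(u,u)$ is an injection $\Gamma(A)\to\Z$. It takes $\Gamma(h)(q_X)$ to $\alpha\cdot\alpha$, and takes $\Lambda(G,\mu)$ onto $\lev(G,\mu)\Z$ by Lemma~\ref{lem.homology}. This proves (i).

If $(G,\mu)$ occurs in degree $k\geq1$ in $\cptwo$, then $h\colon\Z\to A$ is onto and $u\circ h$ is injective. So $u$ is injective, which means that $H_2(G)=\mu\wedge C$. Thus (ii) follows from (i).
\end{proof}

\section{From knot groups to $4$-manifolds}\label{sec.rigid}

To prove Theorem~\ref{thmx.rigid} we need a group that records the intersection form of $X$, whichever of its elements serves as the meridian. The HNN extensions below are modelled on those of Gonz\'alez-Acu\~na, Gordon and Simon \cite[\S3]{GGS}, altered so as to preserve $H_2$ and the cup product.

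\begin{prop}\label{prop.test}
Let $X$ be a simply connected $4$-manifold. There is a finitely presented group $G$, normally generated by one element and with $H_1(G)\cong\Z$, which has the following property. For every normal generator $\mu$ there is an isomorphism $A(G,\mu)\cong H_2(X)$ under which $\Lambda(G,\mu)$ corresponds to $\Z q_X$.
\end{prop}

\begin{proof}
By the Kan--Thurston theorem for finite complexes \cite{BDH,Maunder}, there is a finite aspherical complex with a map to $X$ inducing an isomorphism on homology. Its fundamental group $Q$ is finitely presented and perfect. Let $\kappa\colon E\to Q$ be the universal central extension. Then $H_1(E)=H_2(E)=0$, and $E$ is finitely presented because $\ker\kappa\cong H_2(X)$ is finitely generated. Put $J=Q\times E\times E$ and form the HNN extensions
\begin{align*}
P&=\langle J,\,s\mid s(1,x,1)s^{-1}=(\kappa(x),1,x)\text{ for }x\in E\rangle,\\
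G&=\langle P,\,t\mid tst^{-1}=s^2\rangle.
\end{align*}
Both are finitely presented.

\medskip\noindent\emph{The element $t$ normally generates $G$.}
Killing $t$ kills $s$, and so imposes $(1,x,1)=(\kappa(x),1,x)$. The elements on the left commute with all those on the right. Hence the image of the second factor of $J$ is abelian, and so trivial, as $E$ is perfect. Now $(\kappa(x),1,1)=(1,1,x)^{-1}$, so the images of the first and third factors coincide. They commute and are perfect, so they are trivial too.

\medskip\noindent\emph{The homology of $G$.}
The K\"unneth theorem gives
\[
H_1(J)=0,\qquad H_2(J)=H_2(Q),\qquad H_4(J)=H_4(Q)\oplus H_4(E)\oplus H_4(E).
\]
In the Mayer--Vietoris sequence for $P$, the map $H_k(E)\to H_k(J)$ is the difference of the maps induced by the two embeddings. Projection to the second factor shows that it is injective for $k\geq1$. Therefore $H_2(J)\to H_2(P)$ is bijective, $H_4(J)\to H_4(P)$ is onto, and $H_1(P)\cong\Z$ is generated by $s$. In the sequence for $G$, the map $H_1(\langle s\rangle)\to H_1(P)$ is an isomorphism. So $H_k(P)\cong H_k(G)$ for $k\geq2$, and $H_1(G)\cong\Z$ is generated by $t$.

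\medskip\noindent\emph{Every normal generator $\mu$ has centraliser $C=\langle\mu\rangle$.}
Let $\chi\colon G\to\Z$ and $\varepsilon\colon P\to\Z$ be the exponent sums of $t$ and $s$. Then $\chi(\mu)=\pm1$. So $\mu$ fixes no vertex of the Bass--Serre tree of $G$ over $P$, and $C$ acts by translations on its axis. For a vertex $v=gP$ and an element $c$ fixing it, put
\[
\chi(v)=\chi(g),\qquad\varepsilon_v(c)=\varepsilon(g^{-1}cg).
\]
Both are independent of the choice of $g$. An element fixing the edge from $gP$ to $gtP$ has the form $c=gs^{2k}g^{-1}$, and then $\varepsilon_{gP}(c)=2k$ and $\varepsilon_{gtP}(c)=k$.

Suppose that a non-trivial $c\in C$ fixes the axis pointwise. By the last computation, $2^{\chi(v)}\varepsilon_v(c)$ is a non-zero constant along the axis. But $\varepsilon_{\mu v}(c)=\varepsilon_v(c)$, while $\chi(\mu v)=\chi(v)\pm1$, a contradiction. So $C$ is infinite cyclic, and $\mu$ generates it because $\chi(\mu)=\pm1$.

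\medskip\noindent\emph{The invariants.}
It follows that $L\cong\R$ and that $\cB$ is contractible. By \eqref{eq.long}, $H_k(G)\cong H_k(K)$ for $k\geq2$. This gives
\[
A(G,\mu)\cong H_2(Q)\cong H_2(X),
\]
and shows that $H_4(K)$ is generated by the images of $H_4(Q)$ and of two copies of $H_4(E)$. Since $H_2(K)$ is free, $b$ is given by cup products. It vanishes on the images of $H_4(E)$, because $H^2(E)=0$. It sends the image of $H_4(Q)$ onto $\Z q_X$, because $Q$ and $X$ have the same cohomology ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx.rigid}]
A map $X'\to X$ which is onto on $H_2$ is $2$-connected. Composites of $2$-connected maps are $2$-connected, so such a map gives $\cK(X)\subseteq\cK(X')$ by Theorem~\ref{thm.realise}. In particular, homeomorphic manifolds have the same knot groups.

Conversely, suppose that $\cK(X)\subseteq\cK(X')$, and let $G$ be as in Proposition~\ref{prop.test}. Theorem~\ref{thmx.main}, with $\alpha=0$ and $h$ the identity, shows that $G\in\cK(X)$. So $G$ is the group of a surface in $X'$, whose meridian is some normal generator of $G$. Applying Theorem~\ref{thmx.main} to $X'$ gives a surjection $h\colon H_2(X')\to H_2(X)$ and an integer $k$ with
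\[
\Gamma(h)(q_{X'})=k\,q_X.
\]
By Lemma~\ref{lem.maps}, $h$ is induced by a map $X'\to X$.

If $\cK(X)=\cK(X')$, then by symmetry $b_2(X)=b_2(X')$, so $h$ is an isomorphism. Both forms are unimodular, so either $k=\pm1$ or both have rank zero. The forms are thus isomorphic, after possibly reversing an orientation. Closed simply connected smooth $4$-manifolds with isomorphic intersection forms are homeomorphic, by Freedman's theorem \cite{Freedman}.
\end{proof}

\section{Finite simple groups}\label{sec.simple}

Let $Y_{g,n}$ be the circle bundle of Euler number $n$ over the surface of genus $g$. We will use the following criterion, in which $G$ is finitely presented and perfect and $g\geq1$.
\begin{enumerate}
\item[$(*)$] The group $G$ is realised with $(g,n)$ if and only if some homomorphism $\varphi\colon\pi_1(Y_{g,n})\to G$ sends the fibre to a normal generator and has $\varphi_*[Y_{g,n}]=0$ in $H_3(G)$.
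\end{enumerate}
Sufficiency is \cite[Lemmas~2.1 and~2.2]{HR}. Necessity holds because $Y_{g,n}$ bounds the exterior of the surface.

\subsection*{Groups of level one}
Let $G$ be a non-abelian finite simple group and $\widetilde G$ its universal central extension. The use of the Heisenberg group in the next lemma follows \cite[Proposition~4.1]{HR}.

\begin{lemma}\label{lem.heis}
Suppose that $\widetilde G$ has a non-abelian $p$-subgroup $U$ which meets the centre trivially and for which $H_3(U)\to H_3(\widetilde G)$ is zero. Then $G$ satisfies both conclusions of Theorem~\ref{thmx.simple}(i).
\end{lemma}

\begin{proof}
Choose $x$ in the second centre of $U$ but not in its centre, and $y\in U$ with $\mu=[x,y]\neq1$. Then $\mu$ commutes with $x$ and $y$. The group $\pi_1(Y_{1,1})$ is the integral Heisenberg group, so there is a homomorphism $\pi_1(Y_{1,1})\to U$ sending the fibre to $\mu$. The image of $[Y_{1,1}]$ in $H_3(\widetilde G)$ is zero. The element $\mu$ is not central in $\widetilde G$, so it is a normal generator, and $\lev(\widetilde G,\mu)=1$. Since $H_1(\widetilde G)=H_2(\widetilde G)=0$, Corollary~\ref{corx.level}(i) shows that $\widetilde G$ occurs in every primitive class.

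For $g\geq1$, the bundle $Y_{g,n}$ is the pull-back of $Y_{1,1}$ under a map of degree $n$ to the torus. Apply $(*)$ to the composite $\pi_1(Y_{g,n})\to\pi_1(Y_{1,1})\to\widetilde G\to G$.
\end{proof}

For groups of Lie type we need a known kind of vanishing range. The argument is Quillen's \cite[\S11]{Quillen}; we give it in a form that includes the twisted groups.

\begin{lemma}\label{lem.lie}
Fix an irreducible root system $\Phi$. For all but finitely many finite simple groups $G$ of Lie type arising from an algebraic group with root system $\Phi$, the orders of $H_2(G)$ and $H_3(G)$ are prime to the defining characteristic $p$.
\end{lemma}

\begin{proof}
We use the standard structure theory in \cite[\S\S22--24]{MT}. With finitely many exceptions, $G$ is $\mathbf G^F$ modulo its centre, where $\mathbf G$ is simply connected and $F$ is a Steinberg endomorphism. Choose an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup with unipotent radical $\mathbf U$. Then $U=\mathbf U^F$ maps isomorphically onto a Sylow $p$-subgroup of $G$. For some $k\leq3$ and $r\geq1$, the map $F^k$ acts on $\mathbf T$ by raising to the power $p^r$. For each positive root $\beta$, the character $\beta\circ F$ is a power of $p$ times a positive root.

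Let $\lambda$ be the sum of the positive coroots, so that $\beta(\lambda(t))=t^{2\hgt(\beta)}$. The homomorphism
\[
t\longmapsto\prod_{j=0}^{k-1}F^j(\lambda(t))
\]
maps $\FF_{p^r}^\times$ into $\mathbf T^F$. Through it, $t$ acts on each positive root group as multiplication by $t^w$, where $w$ is a non-empty sum of at most $c$ powers of $p$. Here $c$ is six times the greatest height of a root.

The filtration by height gives an invariant central series of $U$, whose quotients $U_j$ are elementary abelian and embed in products of root groups. So the characters of $\FF_{p^r}^\times$ on $U_j\otimes_{\FF_p}\overline\FF_p$ also have the form just described. The ring $H^*(U_j;\FF_p)$ is generated by copies of the dual of $U_j$ in degrees at most two. By the Lyndon--Hochschild--Serre spectral sequences of the central series, every character on $H^i(U;\overline\FF_p)$ with $i>0$ is $t\mapsto t^{-w}$, where $w$ is a non-empty sum of at most $ic$ powers of $p$.

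A non-empty sum of powers of $p$ which is divisible by $p^r-1$ has at least $r(p-1)$ terms. Indeed, read exponents modulo $r$ and repeatedly replace $p$ equal terms by the next power. We reach a non-empty sum in which each of $1,p,\dots,p^{r-1}$ appears at most $p-1$ times, and divisibility forces each to appear exactly $p-1$ times.

So if $r(p-1)>3c$, then $H^i(U;\FF_p)$ has no non-zero invariants for $i=2,3$. Restriction embeds $H^i(G;\FF_p)$ in these invariants, and hence $H_2(G)$ and $H_3(G)$ have order prime to $p$. Only finitely many pairs $(p,r)$, and so only finitely many groups $G$, have $r(p-1)\leq3c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx.simple}(i)]
Milgram \cite{Milgram} proved that $H_i(M_{23})=0$ for $i=1,2,3$. So a subgroup $M_{23}\leq G$ lifts to $\widetilde G$, and its Sylow $2$-subgroup, which is non-abelian, satisfies the hypotheses of Lemma~\ref{lem.heis}. We have $M_{23}\leq A_{23}\leq\SL_{23}(p)$ for every $p$, and every classical simple group of sufficiently large rank in characteristic $p$ contains a central quotient of $\SL_{23}(p)$. This deals with the alternating groups of degree at least $23$ and the classical groups of large rank.

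By the classification, all but finitely many of the remaining groups are of Lie type with root system in a finite list. By Lemma~\ref{lem.lie} we may assume that $H_2(G)$ and $H_3(G)$ have order prime to $p$. The kernel of $\widetilde G\to G$ then has order prime to $p$, and hence so does $H_3(\widetilde G)$. A Sylow $p$-subgroup of $\widetilde G$ maps isomorphically onto one of $G$, which is non-abelian unless $G$ has type $A_1$. Lemma~\ref{lem.heis} applies again.
\end{proof}

\subsection*{The groups $\PSL_2(q)$}
We bound the level from below by a Chern--Simons computation, in the spirit of \cite{KM}.

\begin{lemma}\label{lem.cs}
Let $G$ be finite, with a normal generator $\mu$ whose centraliser $C$ has order prime to $p$. Take a representation of $G$ over $\overline\FF_p$, and fix an embedding $\overline\FF_p^{\,\times}\to\mathbb C^\times$. Write the images of the eigenvalues of $\mu$, with multiplicity, as $\exp(2\pi i a_j)$, using equal real numbers $a_j$ for equal eigenvalues. Then
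\[
\lev(G,\mu)\sum_{j<k}a_ja_k\in\Z.
\]
\end{lemma}

\begin{proof}
By Green's theorem \cite[Theorem~1]{Green}, the function which sums the images of the eigenvalues of each element is a virtual complex character of $G$. Since $|C|$ is prime to $p$, its restriction to $C$ is the character of a unitary representation $V$. So $c_2(V)\in H^4(C)$ is restricted from $G$.

We use two properties of the Cheeger--Simons class $\hat c_2(V)\in H^3(C;\R/\Z)$, both from \cite{CS}. Its Bockstein is $-c_2(V)$. Also, if the flat bundle induced on a closed $3$-manifold $Y$ extends to a bundle with unitary connection over a compact oriented $N$ with boundary $Y$, then $\hat c_2(V)[Y]$ is the integral over $N$ of the second Chern form, modulo $\Z$. The Bockstein is an isomorphism for finite groups, so $\hat c_2(V)$ is restricted from $G$.

Let $Y\to\Sigma$ have Euler number $n=\lev(G,\mu)$, with $\varphi\colon\pi_1(Y)\to C$ as in the definition of the level. Then $\hat c_2(V)[Y]=0$. Let $N$ be the disc bundle, and pull the flat bundle back from $Y$ to $N-\Sigma$. It splits according to the eigenspaces of $\mu$. Let $\theta$ be a connection form on $Y$ with integral $1$ over each fibre, and let $\eta$ be a radial function equal to $1$ near $\Sigma$ and $0$ near $Y$.

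On the summand with eigenvalue $\exp(2\pi ia)$, add $\pm2\pi ia\,\eta\theta$ to the connection, using the sign which cancels the holonomy round small fibres. Near $\Sigma$ the new connection has trivial holonomy round the fibres and curvature pulled back from $\Sigma$. It is therefore pulled back from $\Sigma$ there, and extends over $N$. Its Chern roots are the forms $\pm a_j\omega$, with a common sign, where $\omega=d(\eta\theta)$. Up to sign $\omega$ is a Thom form, so $\int_N\omega^2=n$. Thus $\hat c_2(V)[Y]=n\sum_{j<k}a_ja_k$ modulo $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx.simple}(ii)]
Suppose that $G=\PSL_2(q)$ is realised with $(g,n)$ and meridian $\mu$, so that $\lev(G,\mu)$ divides $n$. If $\mu$ is unipotent, it has order $p$ and $C$ is abelian. The class of the fibre in $H_1(Y_{g,n})$ is killed by $n$, so $p\mid n$.

Otherwise $\mu$ is semisimple, of some order $m>1$ dividing $q^2-1$, and $C$ is cyclic or dihedral of order prime to $p$. Let $G$ act by conjugation on $2\times2$ matrices. The eigenvalues of $\mu$ are $\zeta,\zeta^{-1},1,1$, with $\zeta$ of order $m$. In Lemma~\ref{lem.cs} take the $a_j$ to be $k/m,-k/m,0,0$, with $k$ prime to $m$, if $m>2$. Take them to be $1/2,1/2,0,0$ if $m=2$. In both cases we obtain $m^2\mid n$. This proves necessity, for every $q\geq4$.

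For sufficiency we argue as in \cite[Proposition~4.2]{HR}. Let $\ell$ be a prime dividing both $n$ and $|G|$, and let $\mu\in G$ have order $\ell$. There is a bundle map of degree $n/\ell$ from $Y_{g,n}$ to the lens space $Y_{0,\ell}$. It gives a homomorphism $\pi_1(Y_{g,n})\to\langle\mu\rangle$ taking the fibre to $\mu$, and taking $[Y_{g,n}]$ to $n/\ell$ times a generator of $H_3(\Z/\ell)\cong\Z/\ell$. This class is zero if $\ell^2\mid n$. If $\ell=p$, its image in $H_3(G)$ is zero for all but finitely many $q$, by Lemma~\ref{lem.lie}. Every prime dividing $q^2-1$ divides $|G|$, so $(*)$ completes the proof.
\end{proof}

The central extension in Theorem~\ref{thmx.simple}(i) cannot be dropped. In particular, even for finite simple groups the answer depends on the ambient manifold.

\begin{example}\label{ex.psl3}
Let $G=\PSL_3(q)$ with $q\equiv1\pmod3$. For large $q$ this group is realised with every $(g,n)$. We show that it is never a knot group in $\cptwo$.

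The surface would have degree $\pm1$, since $G$ is perfect. By Corollary~\ref{corx.level} there would be a normal generator $\mu$ with $H_2(G)=\mu\wedge C$ and level $1$. The extension $\SL_3(q)\to G$ gives a surjection $H_2(G)\to\Z/3$, which sends $\mu\wedge c$ to the commutator of lifts of $\mu$ and $c$. So a lift $\tilde\mu$ is conjugate to $\zeta\tilde\mu$, where $\zeta$ is a primitive cube root of unity. Its eigenvalues are then $x,\zeta x,\zeta^2x$ for some $x$. They are distinct, so $C$ is an extension of $\Z/3$ by a subgroup of a torus, and has order prime to $p$. On $3\times3$ matrices $\mu$ has each of the eigenvalues $1,\zeta,\zeta^{-1}$ three times. Taking the $a_j$ to be $0,1/3,-1/3$, each three times, gives $\sum_{j<k}a_ja_k=-1/3$. By Lemma~\ref{lem.cs} the level is divisible by $3$, a contradiction.
\end{example}

\subsection*{The genus}
The surfaces of prescribed genus in Theorem~\ref{thmx.simple} lie in manifolds chosen to fit the group. In a fixed manifold our construction gives no bound on the genus.

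\begin{quest}
Is there a single $g$ such that all but finitely many of the groups $\widetilde G$ in Theorem~\ref{thmx.simple}(i) are knot groups of surfaces of genus $g$ in $\cptwo$?
\end{quest}

\section{The non-simply connected case}\label{sec.nonsc}

Theorem~\ref{thm.realise} holds for any fundamental group. In this last section we use it to show that Theorem~\ref{thmx.rigid} needs its hypothesis on $\pi_1$, in contrast with the theorem of Jaco and Myers.

\begin{prop}
Homotopy equivalent $4$-manifolds have the same knot groups. The manifolds $S^1\times L(5,1)$ and $S^1\times L(5,2)$ also have the same knot groups, although they are not homotopy equivalent.
\end{prop}

\begin{proof}
By Theorem~\ref{thm.realise}, a $2$-connected map $X'\to X$ gives $\cK(X)\subseteq\cK(X')$. This proves the first assertion.

Each of the two lens spaces is the $3$-skeleton of a $K(\Z/5,1)$. By cellular approximation there are maps between them, in both directions, which are bijective on $\pi_1$. Their products with the identity of $S^1$ are $2$-connected, since $\pi_2$ vanishes. So the two $4$-manifolds have the same knot groups. A homotopy equivalence between them would lift to the infinite cyclic covers and give $L(5,1)\simeq L(5,2)$. This is impossible, because neither $2$ nor $-2$ is a square modulo $5$.
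\end{proof}

\begin{thebibliography}{BDH80}

\bibitem[BDH80]{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem[Boy88]{Boyle} J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem[Bra80]{Brand} N.~Brand, \emph{Classifying spaces for branched coverings}, Indiana Univ. Math. J. \textbf{29} (1980), 229--248.

\bibitem[CS85]{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, in Geometry and topology, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem[Eis07]{Eisermann} M.~Eisermann, \emph{Knot colouring polynomials}, Pacific J. Math. \textbf{231} (2007), 305--336.

\bibitem[Fre82]{Freedman} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

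\bibitem[FQ90]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[GGS09]{GGS} F.~Gonz\'alez-Acu\~na, C.~McA. Gordon and J.~Simon, \emph{Unsolvable problems about higher-dimensional knots and related groups}, arXiv:0908.4009.

\bibitem[Gre55]{Green} J.~A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem[HR24]{HR} S.~Hughes and D.~Ruberman, \emph{Simple groups and complements of smooth surfaces in simply connected $4$-manifolds}, arXiv:2402.01921.

\bibitem[JM79]{JM} W.~Jaco and R.~Myers, \emph{An algebraic determination of closed orientable $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{253} (1979), 149--170.

\bibitem[KR08]{KR} H.~J. Kim and D.~Ruberman, \emph{Smooth surfaces with non-simply-connected complements}, Algebr. Geom. Topol. \textbf{8} (2008), 2263--2287.

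\bibitem[Kir97]{Kirby} R.~C. Kirby, \emph{Problems in low-dimensional topology}, in Geometric topology (W.~Kazez, ed.), Amer. Math. Soc. and International Press, 1997.

\bibitem[KO26]{KO} A.~Kjuchukova and K.~E. Orr, \emph{Extending quotients of knot groups over surfaces in $B^4$}, arXiv:2604.00460.

\bibitem[KM93]{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Gauge theory for embedded surfaces. I}, Topology \textbf{32} (1993), 773--826.

\bibitem[MT11]{MT} G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem[Mau81]{Maunder} C.~R.~F. Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. \textbf{13} (1981), 325--327.

\bibitem[Mil00]{Milgram} R.~J. Milgram, \emph{The cohomology of the Mathieu group $M_{23}$}, J. Group Theory \textbf{3} (2000), 7--26.

\bibitem[Qui72]{Quillen} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

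\bibitem[Sam17]{Samperton} E.~Samperton, \emph{Schur-type invariants of branched $G$-covers of surfaces}, arXiv:1709.03182.

\bibitem[Sim80]{Simon} J.~Simon, \emph{Wirtinger approximations and the knot groups of $F^n$ in $S^{n+2}$}, Pacific J. Math. \textbf{90} (1980), 177--190.

\bibitem[Whi50]{Whitehead} J.~H.~C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
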